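\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Scal}{\mathcal S}
\newcommand{\bfrak}{\mathfrak b}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\mfrak}{\mathfrak m}
\newcommand{\pfrak}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\xx}{\mathbf x}
\newcommand{\bb}{\mathbf b}
\newcommand{\ii}{\mathbf i}
\newcommand{\modnab}{\boldsymbol\nabla}
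\newcommand{\nsC}{\mathsf C}
\newcommand{\Dcol}{\mathsf D^{\rm col}}
\newcommand{\Drow}{\mathsf D^{\rm row}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Mbar}{\overline M}
\newcommand{\Rbar}{\overline R}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\maxtdinv}{maxtdinv}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\chr}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\beg}{start}
\DeclareMathOperator{\fin}{end}

\title{Borel modules for the nonsymmetric shuffle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonsymmetric shuffle theorem of Blasiak-Haiman-Morse-Pun-Seelinger gives a formula for $\modnab^{-1}\nsC_\alpha$ in terms of flagged parking functions. Its authors asked for a natural module over the Borel subalgebra of $\gl_N$ having this character and a filtration by Demazure atom modules. They suggested looking for it in the Feigin-Loktev module, the Schur-Weyl dual of the diagonal coinvariants.

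We construct modules with these characters, and with the characters of all the nonsymmetric $(km,kn)$-shuffle sums, from lattices on the curve $v^{kn}=u^{km+1}$. The flagging becomes a condition on orders of vanishing. The module for $\modnab^{-1}\nsC_\alpha$ is a subquotient of the Feigin-Loktev module, and it satisfies a Borel-Weil-Bott theorem which lifts the Weyl symmetrization from the nonsymmetric shuffle theorem to the symmetric one. On the other hand, we deduce from a computation of Alexandersson that no module with this character has an atom filtration once $\alpha$ has at least $14$ parts and $N\ge|\alpha|$.
\end{abstract}

\maketitle

\section{Introduction}

The shuffle theorem has three sides. One is the symmetric function $\nabla e_k$, defined through modified Macdonald polynomials. Another is a sum over parking functions, proposed by Haglund et al.\ \cite{HHLRU} and shown to equal $\nabla e_k$ by Carlsson and Mellit \cite{CM}. The third, from which the subject began, is a representation. By Haiman's theorem \cite{Haiman}, $\nabla e_k$ is the Frobenius series of the ring ${\rm DR}_k$ of diagonal coinvariants. Equivalently, it is the character of the $\gl_N$-module
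\[
{\rm W}_k^N=(V^{\otimes k}\otimes{\rm DR}_k)^{S_k},\qquad V=\CC^N,
\]
which Feigin and Loktev \cite{FL} identified as a Weyl module for currents in two variables.

Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS} lifted the first two sides to the nonsymmetric setting. They defined an operator $\modnab$ using modified nonsymmetric Macdonald polynomials, and a nonsymmetric counterpart $\nsC_\alpha$ of the compositional Hall-Littlewood polynomial $C_\alpha$ of \cite{HMZ}. They then expressed $\modnab^{-1}\nsC_\alpha$ as a sum over parking functions whose labels at the touchpoints are bounded. The third side was left open as \cite[Problem 1.2.1]{BHMPS}. That problem has two parts: to find a natural module with character $\modnab^{-1}\nsC_\alpha$ over the algebra $\bfrak\subset\gl_N$ of upper triangular matrices, and to filter it by Demazure atom modules.

Here we solve the first part, for every slope. We also show that the second part is impossible for every sufficiently long composition.

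\subsection{Main theorems}

Fix coprime positive integers $m,n$, a strict composition $\alpha=(\alpha_1,\dots,\alpha_r)$ of $k$, and an integer $N\ge r$. Put $d=kn$. In \S\ref{ss sums} we recall two sums over flagged labeled $(km,kn)$-Dyck paths, written $\Dcol_\alpha$ and $\Drow_\alpha$. They are polynomials in $x_1,\dots,x_N$, $q$ and $t$. In the notation of \cite{BHMPS}, the nonsymmetric shuffle theorems \cite[\S6.3 and \S8.4]{BHMPS} say that
\begin{equation}\label{e shuffle}
\Drow_\alpha=\mathsf\Pi_r\nsC^\alpha_{m,n},\qquad\text{and}\qquad
\Dcol_\alpha=\vartheta\,\modnab^{-m}\nsC_\alpha\quad\text{when } n=1.
\end{equation}
Here $\vartheta$ inverts $q$ and $t$, and the right hand sides are evaluated in $N$ variables.

We attach to $\alpha$ a variety $\Xt$ of flags of lattices on the curve $v^{kn}=u^{km+1}$. Schur-Weyl duality turns the Springer representations on its homology and cohomology into bigraded $\GL_N$-modules $\Mbar_\alpha$ and $\Rbar_\alpha$. Conditions on the orders of vanishing of the lattices in a flag then single out subspaces $M_\alpha\subseteq\Mbar_\alpha$ and $R_\alpha\subseteq\Rbar_\alpha$ (Definition~\ref{d modules}).

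\begin{thm}\label{t character}
The subspaces $M_\alpha$ and $R_\alpha$ are bigraded $\bfrak$-submodules, with characters
\[
\chr M_\alpha=\Dcol_\alpha,\qquad \chr R_\alpha=\Drow_\alpha.
\]
In particular, for $m=n=1$ we have $\chr M_\alpha=\vartheta\,\modnab^{-1}\nsC_\alpha$.
\end{thm}

Weyl symmetrization takes the nonsymmetric shuffle theorem to the symmetric one \cite[\S8.4]{BHMPS}. This operator computes an Euler characteristic on the flag variety, and our second theorem determines the individual cohomology groups. Let $B\subset G=\GL_N$ be the subgroup with Lie algebra $\bfrak$.

\begin{thm}\label{t BWB}
The restriction map $\Mbar_\alpha^{\,*}\to M_\alpha^*$ induces an isomorphism
\[
\Mbar_\alpha^{\,*}\cong\Ind_B^G(M_\alpha^*),\qquad\text{and}\qquad R^i\Ind_B^G(M_\alpha^*)=0\quad\text{for all } i>0.
\]
Hence $M_\alpha$ generates $\Mbar_\alpha$, and every $B$-module map from $M_\alpha$ to a rational $G$-module extends uniquely to $\Mbar_\alpha$.
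\end{thm}

The next theorem confirms the expectation in \cite[\S1.2]{BHMPS} about where the module should be found.

\begin{thm}\label{t FL}
Let $m=n=1$. The Feigin-Loktev module ${\rm W}_k^N$ has a filtration by bigraded $\gl_N$-submodules whose subquotients are the $\Mbar_\alpha$, one for each strict composition $\alpha$ of $k$. Thus $M_\alpha$ is a bigraded subquotient of the restriction of ${\rm W}_k^N$ to $\bfrak$.
\end{thm}

\subsection{Atom positivity and earlier work}

A module filtered by Demazure atom modules has an atom positive character. Conjecture 8.5.3 of \cite{BHMPS} predicts atom positivity for (i) flagged LLT polynomials, (ii) modified nonsymmetric Macdonald polynomials, (iii) $\modnab^{-1}\nsC_\alpha$, and (iv) $\mathsf\Pi_r\nsC^\alpha_{m,n}$. Alexandersson \cite{Alex} recently disproved (i) and (ii). His polynomial is also $\Dcol_\alpha$ for $m=n=1$ and $\alpha=(1^{14})$. Only one Dyck path contributes in that case, so one might hope that positivity returns when the sum runs over many paths. It does not.

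\begin{thm}\label{t atoms}
Suppose $r\ge14$ and $N\ge d$. Then $\Dcol_\alpha$ is not atom positive, whatever the slope $(m,n)$. If $m>n$, then $\Drow_\alpha$ is not atom positive either. In these cases no bigraded $\bfrak$-module with the given character has a filtration by Demazure atom modules.
\end{thm}

Theorem~\ref{t atoms} depends on the computer calculation in \cite{Alex}; the other theorems do not. We do not determine whether $M_\alpha$ has an atom filtration when $r\le13$, and this much of \cite[Problem 1.2.1]{BHMPS} remains open.

The unflagged geometry is well established. Pavings of homogeneous affine Springer fibers go back to Lusztig-Smelt \cite{LS} and Goresky-Kottwitz-MacPherson \cite{GKM}. Gorsky-Mazin \cite{GM} related the dimensions of the cells to $\dinv$. Hikita \cite{Hikita} computed the Springer representation attached to each Dyck path, which already gives the character of $\Mbar_\alpha$ when $n=1$. Carlsson-Oblomkov \cite{CO} identified the homology of the whole fiber with ${\rm DR}_k$, and Theorem~\ref{t FL} rests on their isomorphism. Section~\ref{s lattices} adapts the standard paving to arbitrary $(km,kn)$. What we add is the geometric meaning of the flagging, the resulting $\bfrak$-modules, and the Lefschetz property behind Theorem~\ref{t BWB}.

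\subsection{Organization}

Section~\ref{s prelim} recalls the shuffle sums and the facts we need from Springer theory. In Section~\ref{s lattices} we define the varieties and pave them by cells indexed by labeled Dyck paths. Theorems~\ref{t character}, \ref{t BWB}, \ref{t FL} and \ref{t atoms} are proved in Sections~\ref{s modules}, \ref{s Weyl}, \ref{s FL} and \ref{s atoms}, respectively. Examples appear in \S\ref{ss examples}.

\section{Preliminaries}\label{s prelim}

We write $[N]=\{1,\dots,N\}$. For $\mu\in\NN^N$ we set $\mu[j]=\mu_1+\dots+\mu_j$, and $S_\mu$ is the Young subgroup of $\mu$. All varieties are complex. We write $H_*$ for Borel-Moore homology and $H^*_c$ for its dual, cohomology with compact support, both with coefficients in $\CC$.

\subsection{The shuffle sums}\label{ss sums}

Let $\sigma=m/n+\epsilon$, where $\epsilon>0$ is irrational and small; in particular $d\epsilon<1/n$. The \emph{level} of a lattice point $(c,i)$ is $i\sigma-c$. Distinct points have distinct levels. For a step $s$ of a lattice path, $\beg(s)$ and $\fin(s)$ denote the levels of its initial and final points.

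Set $k_j=\alpha_1+\dots+\alpha_{j-1}$ for $1\le j\le r+1$. Let $\DD^\alpha$ be the set of paths $\pi$ from $(0,0)$ to $(km,kn)$, with north and east steps, that lie weakly above the diagonal and meet it exactly at the points $(k_jm,k_jn)$. We call the north step $f^{(j)}$ leaving $(k_jm,k_jn)$ the $j$-th \emph{touch step}.

A north step $f$ \emph{attacks} a north step $f'$ if $\beg(f)<\beg(f')<\fin(f)$. The number of attacking pairs is $\maxtdinv(\pi)$. The number of full boxes between $\pi$ and the diagonal is $\area(\pi)$. The statistic $\dinv(\pi)$ counts pairs of an east step $e$ and a later north step $f$ whose intervals of levels overlap, that is,
\begin{equation}\label{e overlap}
\beg(e)>\beg(f)\quad\text{and}\quad\fin(e)<\fin(f).
\end{equation}
These are the definitions of \cite[\S5.1 and \S6.2]{BHMPS}, with $\sigma$ equal to the reciprocal of the slope used there.

A \emph{labeling} of $\pi$ is a map $w$ from its north steps to the positive integers. We set $\xx^w=\prod_f x_{w(f)}$. We write $A_<(w)$ for the number of pairs in which $f$ attacks $f'$ and $w(f)<w(f')$, and define $A_>(w)$ and $A_\ge(w)$ in the same way. A labeling with values in $[N]$ is \emph{flagged} if $w(f^{(j)})\le j$ for all $j\in[r]$. Define
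\begin{align}
\Dcol_\alpha&=\sum_{\pi\in\DD^\alpha}\sum_w q^{\area(\pi)}\,t^{\dinv(\pi)-\maxtdinv(\pi)+A_<(w)}\,\xx^w,\label{e Dcol}\\
\Drow_\alpha&=\sum_{\pi\in\DD^\alpha}\sum_w q^{\area(\pi)}\,t^{\dinv(\pi)-\maxtdinv(\pi)+A_\ge(w)}\,\xx^w.\label{e Drow}
\end{align}
In \eqref{e Dcol}, $w$ runs over the flagged labelings that strictly increase up each vertical run. In \eqref{e Drow}, it runs over those that weakly decrease up each vertical run.

\subsection{Springer theory}\label{ss Springer}

Let $X$ be a variety carrying a vector bundle of rank $d$ with a nilpotent endomorphism $\gamma$. Let $\Xt\to X$ be the family of $\gamma$-stable complete flags $E_0\supset E_1\supset\dots\supset E_d=0$ in its fibers. For $J\subseteq[d-1]$, let $X^J$ be the family of $\gamma$-stable partial flags in which the $E_i$ with $i\in J$ are omitted. Let $p_J\colon\Xt\to X^J$ be the projection, and let $S_J\subseteq S_d$ be generated by the simple transpositions $s_i$, $i\in J$.

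We use the following facts, due to Lusztig and Borho-MacPherson \cite{BM}; see also \cite[\S2]{Hikita}.

\begin{itemize}
\item[(S1)] The group $S_J$ acts on $Rp_{J*}\CC$, compatibly with base change and with inclusions $J'\subseteq J$. Hence it acts on $H_*(p_J^{-1}Y)$ and $H_c^*(p_J^{-1}Y)$ for every locally closed $Y\subseteq X^J$, compatibly with open and closed inclusions.
\item[(S2)] The invariant part of $Rp_{J*}\CC$ is the constant sheaf. Hence $H_*(p_J^{-1}Y)^{S_J}\cong H_*(Y)$, and likewise for $H^*_c$.
\item[(S3)] The sign part of $H_*(p_J^{-1}Y)$ is $H_*(Y^\circ)$, with degrees raised by twice the length of the longest element of $S_J$. Here $Y^\circ\subseteq Y$ is the locus where $\gamma$ acts as zero on the successive quotients of the partial flag. This identification respects closed inclusions and cap products with classes from $Y$.
\item[(S4)] When $X$ is a point, conjugation by $S_d$ permutes the operators $\eta_i=c_1(E_{i-1}/E_i)$ on $H_*(\Xt)$.
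\end{itemize}

\section{Lattices and Dyck paths}\label{s lattices}

\subsection{The varieties}

Consider the algebra
\[
\Kcal=\CC((u))[v]/(v^d-u^{km+1}).
\]
Its \emph{monomials} are the elements $u^{-c}v^i$ with $c\in\ZZ$ and $0\le i<d$. We define the degree of $u^{-c}v^i$ to be the level of the point $(c,i)$. The monomials on the diagonal are the powers $z^j$, $0\le j<k$, of $z=u^{-m}v^n$, and $z^j$ has degree $jn\epsilon$.

A \emph{lattice} is a free $\CC[[u]]$-submodule of $\Kcal$ of rank $d$. For $0\le j\le k$, let $\Ocal_j$ be the lattice generated by the monomials of degree at least $jn\epsilon$, and put $\Ocal=\Ocal_0$. Then $1,z,\dots,z^{k-1}$ is a basis of $\Ocal/\Ocal_k$, and
\begin{equation}\label{e uv}
u\Ocal+v\Ocal\subseteq\Ocal_k.
\end{equation}
We think of $\Ocal_j$ as the functions vanishing to order $j$ in $z$.

The \emph{initial lattice} $\ini\Lambda$ of a lattice $\Lambda$ is generated by the monomials of lowest degree of the nonzero elements of $\Lambda$. It has a basis of the form
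\[
g_i=u^{-c_i}v^i,\qquad 0\le i<d.
\]

\begin{defn}
Let $X_a$ be the variety of $v$-stable lattices $\Lambda\subseteq\Ocal$ of colength $a$ such that the powers of $z$ in $\ini\Lambda$ are exactly $z^{k_1},\dots,z^{k_r}$. Let $X=\bigsqcup_a X_a$. Let $\Xt$ be the variety of flags of $v$-stable lattices
\[
\Lambda=L_0\supset L_1\supset\dots\supset L_d=u\Lambda,\qquad \Lambda\in X,\quad \dim L_{i-1}/L_i=1.
\]
\end{defn}

Each $X_a$ is locally closed in a Grassmannian. Multiplication by $v$ is nilpotent on the bundle $\Lambda/u\Lambda$, so we are in the situation of \S\ref{ss Springer}.

\subsection{The paving}

Consider a partial flag of lattices $\Lambda=L^0\supseteq L^1\supseteq\dots\supseteq L^s=u\Lambda$. Its initial flag is recorded by the integers $c_i$ together with the labels $w_i$ determined by
\[
g_i\in\ini L^{w_i-1},\qquad g_i\notin\ini L^{w_i}.
\]
If $0=c_0\le c_1\le\dots\le c_{d-1}$ and $\Lambda\subseteq\Ocal$, then the points $(c_i,i)$ are the initial points of the north steps of a Dyck path $\pi$, and $w$ is a labeling of $\pi$. The colength of $\Lambda$ is then $\area(\pi)$, and the condition on powers of $z$ says that $\pi\in\DD^\alpha$.

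For a Dyck path $\pi$, let $\beta(\pi)$ be the number of pairs of an east step $e$ and a north step $f$, in either order, such that $\fin(e)>\fin(f)$. The proof of the next result follows the method of \cite{GKM}.

\begin{prop}\label{p paving}
The initial flags of the points of $X^J$ correspond to the pairs $(\pi,w)$ in which $\pi\in\DD^\alpha$, and $w$ has the content prescribed by $J$ and weakly increases up vertical runs. The points with initial flag $(\pi,w)$ form an affine space of dimension $\beta(\pi)+A_>(w)$.
\end{prop}

\begin{proof}
Let $\gfrak$ be the algebra of $\CC((u))$-linear endomorphisms of $\Kcal$, and let $\gfrak_e$ be the subspace of those homogeneous of degree $e$. Multiplication by $v$ is a sum $v_0+v_1$. The operator $v_0$ sends $v^i$ to $v^{i+1}$ for $i<d-1$ and kills $v^{d-1}$, so it has degree $\sigma$. The operator $v_1$ has degree $km+1-(d-1)\sigma>\sigma$.

Fix a monomial flag $F$ with data $(c_i,w_i)$, whose first lattice lies in $\Ocal$ and contains $1$. Let $\pfrak\subset\gfrak$ be the algebra preserving $F$. The matrix unit $g_i\mapsto u^ag_j$ lies outside $\pfrak$ exactly when
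\begin{equation}\label{e outside}
a<0,\qquad\text{or}\qquad a=0\ \text{ and }\ w_i>w_j.
\end{equation}
Let $\mfrak_e$ be the span of those of degree $e$, so that $\mfrak_e\cong\gfrak_e/(\gfrak_e\cap\pfrak)$. The flags with initial flag $F$ form a Schubert cell. Each is uniquely of the form $gF$, where $g=1+\sum_{e>0}T_e$ with $T_e\in\mfrak_e$. It is $v$-stable if and only if $g^{-1}vg\in\pfrak$.

The lowest component of $g^{-1}vg$ is $v_0$. So we need $v_0\in\pfrak$. This says that $c_i\le c_{i+1}$, and that $w_i\le w_{i+1}$ whenever $c_i=c_{i+1}$. Assume that it holds. For $e>0$, the component of $g^{-1}vg$ of degree $e+\sigma$ equals $[v_0,T_e]$ plus a polynomial in the $T_{e'}$ with $e'<e$. We claim that
\begin{equation}\label{e surj}
\mfrak_e\to\gfrak_{e+\sigma}/(\gfrak_{e+\sigma}\cap\pfrak),\qquad T\mapsto[v_0,T],
\end{equation}
is surjective for every $e>0$.

Use the pairing on $\gfrak$ given by the constant term of the trace of a product. Since $v_0\in\pfrak$, a functional killing the image of \eqref{e surj} is an element $Y\in\gfrak_{-e-\sigma}$ orthogonal to both $[v_0,\gfrak_e]$ and $\pfrak$. Thus $Y$ commutes with $v_0$, and $Y\in\pfrak^\perp\subseteq\pfrak$. It follows that $Y(1)$ lies in $\Ocal$ and has negative degree, so $Y(1)=0$. Since $1$ is a cyclic vector for $v_0$, we get $Y=0$. This proves the claim.

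We can now solve the equations in order of increasing $e$. The solutions form an affine space of dimension
\[
\sum_{e>0}(\dim\mfrak_e-\dim\mfrak_{e+\sigma})=\sum_{0<e\le\sigma}\dim\mfrak_e.
\]
The matrix units of degree $\sigma$ are the components of $v_0$, so $\mfrak_\sigma=0$. The matrix units of the second kind in \eqref{e outside} contribute $A_>(w)$.

Those of the first kind correspond to a north step $f$ together with a point $(c,j)$, where $0\le j<d$ and $c>c_j$, whose level is between $\beg(f)$ and $\fin(f)$. This forces $1\le c\le km$. Fix such a $c$, and let $e$ be the east step ending in column $c$. The eligible points in that column have levels
\[
-c,\ \ -c+\sigma,\ \ \dots,\ \ \fin(e)-\sigma,
\]
and none is an endpoint of $f$. Since $-c<0\le\beg(f)$, one of these levels lies in the required interval if $\fin(e)>\fin(f)$, and none does otherwise. So the first kind contributes $\beta(\pi)$.
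\end{proof}

The cells are intersections with Schubert cells, so they pave every locally closed union of cells. The homology of such a union is therefore even, with one basis element for each cell. Closed unions of cells give subspaces of $H_*$, and open unions give subspaces of $H_c^*$.

\subsection{Dimensions and dinv}

The next lemma is a form of the relation between $\dinv$ and the sweep map; compare \cite{GM}.

\begin{lemma}\label{l dinv}
The number $\delta=\beta(\pi)+\dinv(\pi)$ is the same for all $(km,kn)$-Dyck paths $\pi$.
\end{lemma}

\begin{proof}
By \eqref{e overlap}, $\beta(\pi)+\dinv(\pi)$ counts the pairs of an east step $e$ and a north step $f$ such that
\[
e\text{ precedes }f\text{ and }\beg(e)>\beg(f),\quad\text{or}\quad f\text{ precedes }e\text{ and }\fin(e)>\fin(f).
\]
Every Dyck path is obtained from the highest one by repeatedly replacing a corner $\mathsf{NE}$ with $\mathsf{EN}$, so it is enough to consider one such move. Let the corner begin at level $h$. Since the new path is a Dyck path, $h-1>0$.

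The pair formed by the two steps of the corner is counted after the move but not before. This changes the count by $+1$.

Among the earlier steps, we gain a pair for each east step crossing level $h-1$, and lose one for each north step crossing it. This part of the path goes from level $0$ to level $h$, so the net change is $-1$.

Among the later steps, we gain a pair for each east step crossing level $h+\sigma$, and lose one for each north step crossing it. This part of the path begins and ends below that level, so the net change is $0$.
\end{proof}

Consequently, the cell indexed by $(\pi,w)$ satisfies
\begin{equation}\label{e codim}
\delta-\dim=\dinv(\pi)-A_>(w).
\end{equation}

\section{The flagged modules}\label{s modules}

\subsection{Definitions}

We give the parts of $H_{2i}(\Xt)$ and $H^{2i}_c(\Xt)$ lying over $X_a$ the weight $q^at^{\delta-i}$. Define bigraded $\GL_N$-modules
\[
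\Mbar_\alpha=\big(V^{\otimes d}\otimes H_*(\Xt)\otimes\sgn\big)^{S_d},\qquad
\Rbar_\alpha=\big(V^{\otimes d}\otimes H^*_c(\Xt)\big)^{S_d}.
\]
For an element $\phi$ of either module and a word $\ii\in[N]^d$, let $\phi(\ii)$ be the coefficient of $e_{i_1}\otimes\dots\otimes e_{i_d}$ in $\phi$.

Let $\mu\in\NN^N$ have size $d$. Write $\ii_\mu$ for the weakly increasing word of content $\mu$, and $\ii^\mu$ for the weakly decreasing one. Evaluation at $\ii_\mu$ identifies the $\mu$ weight space of $\Mbar_\alpha$ with the sign part of $H_*(\Xt)$ under $S_\mu$. Evaluation at $\ii^\mu$ identifies the $\mu$ weight space of $\Rbar_\alpha$ with the invariants in $H^*_c(\Xt)$ of the stabilizer of $\ii^\mu$.

For use in Section~\ref{s Weyl} we allow general bounds $\bb=(b_1\le\dots\le b_r)$ in $[N]$. Define subvarieties of $\Xt$ by
\begin{align*}
Z^\bb_\mu&=\{\,L_{\mu[b_j]}\subseteq\Ocal_{k_{j+1}}\ \text{ for all } j\in[r]\,\},\\
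U_\mu&=\{\,L_{d-\mu[j]}+\Ocal_{k_{j+1}}\supseteq\Lambda\ \text{ for all } j\in[r]\,\}.
\end{align*}
The first is closed. The second is open, because the image of $\Lambda$ in $\Ocal/\Ocal_{k_{j+1}}$ has constant dimension $j$.

Both are unions of cells. Indeed, a sublattice $L\subseteq\Lambda$ lies in $\Ocal_{k_{j+1}}$ if and only if $\ini L$ contains none of $z^{k_1},\dots,z^{k_j}$, while $L+\Ocal_{k_{j+1}}\supseteq\Lambda$ if and only if $\ini L$ contains all of them. The cells of $\Xt$ are indexed by pairs $(\pi,\tau)$, where $\tau$ is a bijective labeling by $[d]$. Hence
\begin{equation}\label{e cells}
\begin{aligned}
(\pi,\tau)\text{ lies in }Z_\mu^\bb&\iff\tau(f^{(j)})\le\mu[b_j]\ \text{ for all }j,\\
(\pi,\tau)\text{ lies in }U_\mu&\iff\tau(f^{(j)})>d-\mu[j]\ \text{ for all }j.
\end{aligned}
\end{equation}

Each of these varieties is the preimage of a variety of partial flags. By (S1), the subspace $H_*(Z^\bb_\mu)\subseteq H_*(\Xt)$ is stable under $S_\mu$, and $H^*_c(U_\mu)\subseteq H^*_c(\Xt)$ is stable under the stabilizer of $\ii^\mu$.

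\begin{defn}\label{d modules}
The \emph{flagged modules} are
\begin{align*}
M^\bb_\alpha&=\{\phi\in\Mbar_\alpha:\ \phi(\ii_\mu)\in H_*(Z^\bb_\mu)\text{ for all }\mu\},\qquad M_\alpha=M_\alpha^{(1,2,\dots,r)},\\
R_\alpha&=\{\phi\in\Rbar_\alpha:\ \phi(\ii^\mu)\in H^*_c(U_\mu)\text{ for all }\mu\}.
\end{align*}
\end{defn}

By \eqref{e uv}, a bound $b_j=N$ imposes no condition. Thus $M_\alpha^{(N,\dots,N)}=\Mbar_\alpha$.

\subsection{Stability and characters}

\begin{lemma}\label{l stable}
The subspaces $M^\bb_\alpha$ and $R_\alpha$ are $B$-submodules.
\end{lemma}

\begin{proof}
They are sums of weight spaces, so we need only check stability under the raising operators $\mathsf e_j=E_{j,j+1}$. Let $\phi\in M^\bb_\alpha$ have weight $\mu$, and let $\mu'=\mu+\varepsilon_j-\varepsilon_{j+1}$.

The coefficient $(\mathsf e_j\phi)(\ii_{\mu'})$ is the sum of $\phi(\ii)$ over the words $\ii$ obtained from $\ii_{\mu'}$ by changing one letter $j$ to $j+1$. Changing the last such letter, in position $l=\mu'[j]$, gives $\ii_\mu$. Therefore
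\begin{equation}\label{e raising}
(\mathsf e_j\phi)(\ii_{\mu'})=\Big(1-\sum_{\mu[j-1]<i<l}(i,l)\Big)\,\phi(\ii_\mu).
\end{equation}
Now $Z^\bb_\mu\subseteq Z^\bb_{\mu'}$, and the transpositions $(i,l)$ belong to $S_{\mu'}$. Hence the right hand side lies in $H_*(Z^\bb_{\mu'})$.

For $R_\alpha$, changing the first letter $j$ of $\ii^{\mu'}$ gives $\ii^\mu$. So $(\mathsf e_j\phi)(\ii^{\mu'})$ is a sum of translates of $\phi(\ii^\mu)$ by elements of the stabilizer of $\ii^{\mu'}$. Since $U_\mu\subseteq U_{\mu'}$, it lies in $H^*_c(U_{\mu'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t character}]
We begin with $R_\alpha$. By (S2), its $\mu$ weight space is the compactly supported cohomology of the image of $U_\mu$ in the variety of partial flags of type $(\mu_N,\dots,\mu_1)$. Take a cell $(\pi,w')$ of this image and put $w=N+1-w'$. By Proposition~\ref{p paving} and \eqref{e cells}, the labelings $w$ obtained are exactly the flagged labelings of content $\mu$ that weakly decrease up vertical runs. Moreover,
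\[
A_>(w')=A_<(w)=\maxtdinv(\pi)-A_\ge(w).
\]
So \eqref{e codim} gives the exponent of $t$ in \eqref{e Drow}.

We turn to $M_\alpha$. Write $Z_\mu=Z_\mu^{(1,\dots,r)}$ and $S_\mu=S_K$. For a bijective labeling $\tau$, let $\Asc(\tau)$ be the set of $i$ such that the step labeled $i$ starts at a lower level than the step labeled $i+1$.

Let $J\subseteq K$. A cell $(\pi,w)$ of $X^J$ determines a cell $(\pi,\tau)$ of $\Xt$, by numbering equal labels in order of increasing level. This gives a bijection onto the cells with $J\subseteq\Asc(\tau)$, and it preserves $A_>$. By (S2), the Poincar\'e polynomial of $H_*(Z_\mu)^{S_J}$ therefore counts the cells of $Z_\mu$ with $J\subseteq\Asc(\tau)$. We now use the identity
\[
\sgn=\sum_{J\subseteq K}(-1)^{|J|}\Ind_{S_J}^{S_K}1.
\]
It shows that the Poincar\'e polynomial of the sign part of $H_*(Z_\mu)$ counts the cells of $Z_\mu$ with $\Asc(\tau)\cap K=\varnothing$.

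Given such a cell, let $w(f)$ be the letter of $\ii_\mu$ in position $\tau(f)$. We recover $\tau$ from $w$ by numbering equal labels in order of decreasing level. Hence $\tau$ increases up vertical runs if and only if $w$ strictly increases up vertical runs. By \eqref{e cells}, the cell lies in $Z_\mu$ if and only if $w$ is flagged. Finally,
\[
A_>(\tau)=A_\ge(w)=\maxtdinv(\pi)-A_<(w),
\]
so \eqref{e codim} gives the exponent of $t$ in \eqref{e Dcol}.
\end{proof}

\begin{remark}
The same proof shows that $\chr\Mbar_\alpha$ is the sum \eqref{e Dcol} without the flagging. For $m=n=1$ this is $\nabla C_\alpha$, by the compositional shuffle theorem \cite{CM}.
\end{remark}

\subsection{Examples}\label{ss examples}

\begin{example}
Let $m=n=1$ and $k=2$. For $\alpha=(1,1)$ the only lattice is $\Ocal$, and $\Xt=\mathbb P^1$. For $\alpha=(2)$ the lattices are generated by $1+cz$ and $uz$, with $c\in\CC$, and $\Xt=\mathbb A^1$. We find
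\[
\Mbar_{(1,1)}=S^2V\oplus t\,{\textstyle\bigwedge^2}V,\qquad \Mbar_{(2)}=q\,{\textstyle\bigwedge^2}V,
\]
\[
M_{(1,1)}=\CC e_1^2\oplus t\,\CC(e_1\wedge e_2),\qquad M_{(2)}=q\,(e_1\wedge V).
\]
The last two have characters $x_1^2+t\,x_1x_2$ and $q\,x_1(x_2+\dots+x_N)$.
\end{example}

\begin{example}
Let $m=n=1$ and $\alpha=(1^k)$. Then $\Xt$ is the flag variety of $\CC^k$, and $\Mbar_\alpha$ is the one-variable Weyl module, a quotient of $S^k(V\otimes\CC[\eta])$. Each nonempty $Z_\mu$ is a tower of projective bundles, with class $\pm\prod_j\prod_{i>\mu[j]}\eta_i$. Thus $M_\alpha$ is the image in the Weyl module of
\[
S^k\Big(\bigoplus_{j=1}^N e_j\otimes\eta^{j-1}\CC[\eta]\Big).
\]
\end{example}

\section{Weyl symmetrization}\label{s Weyl}

We will raise the bounds $\bb$ from $(1,\dots,r)$ to $(N,\dots,N)$ one unit at a time. On each successive quotient, a raising operator satisfies hard Lefschetz with center $-1$ in place of $0$. This is a linear analog of the string property of Demazure crystals \cite{Kashiwara}, and it forces the cohomology of the quotient to vanish.

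\subsection{A single Springer fiber}

Let $E$ be a vector space of dimension $p$, with a nilpotent endomorphism $\gamma$ and a linear form $\xi$ such that $\xi\gamma=0$. Let $\Bcal$ be the variety of $\gamma$-stable flags $E=E_0\supset\dots\supset E_p=0$, and let $\Bcal_b\subseteq\Bcal$ be the closed subvariety where $\xi(E_b)=0$.

Let $Q_b$ be the sign part of $H_*(\Bcal\setminus\Bcal_b)$ under $S_b\times S_{p-b}$. Note that $Q_p=0$. Following \eqref{e raising}, define $\mathsf e\colon Q_b\to Q_{b+1}$ to be restriction to the smaller open set, followed by $1-\sum_{i\le b}(i,b+1)$.

\begin{lemma}\label{l fiber}
For $0\le b\le(p-1)/2$, the map $\mathsf e^{\,p-1-2b}\colon Q_b\to Q_{p-1-b}$ is bijective.
\end{lemma}

\begin{proof}
Let $\overline P=((\CC^2)^{\otimes p}\otimes H_*(\Bcal)\otimes\sgn)^{S_p}$, and let $\overline P_b$ be its weight space of weight $(b,p-b)$. By (S3), $\overline P_b$ is the homology of
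\[
\Gamma_b=\{E'\subseteq E:\ \dim E/E'=b,\ \ \im\gamma\subseteq E'\subseteq\ker\gamma\}.
\]
We may assume that $\gamma^2=0$, since otherwise all the spaces in the statement vanish. Let $\rho$ be the rank of $\gamma$. Then $\Gamma_b$ is a Grassmannian in $\ker\gamma/\im\gamma$, which is nonempty for $\rho\le b\le p-\rho$.

In the same way, the sign part $P_b$ of $H_*(\Bcal_b)$ is the homology of the sub-Grassmannian of $\Gamma_b$ where $\xi(E')=0$. Thus $P_b\subseteq\overline P_b$ and $Q_b=\overline P_b/P_b$. The map $\mathsf e$ is induced by the raising operator of $\gl_2$.

If $\xi$ vanishes on $\ker\gamma$, then every $Q_b$ is zero. Otherwise
\[
\dim Q_b=\binom{p-2\rho-1}{b-\rho}=\dim Q_{p-1-b}.
\]
So it suffices to prove surjectivity. Put $P=\bigoplus_b P_b$, and let $\mathsf f$ be the lowering operator. We first show that
\begin{equation}\label{e generate}
\overline P=P+\mathsf f\,\overline P.
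\end{equation}

By (S4), the operators
\[
\mathsf f_a=\sum_i E_{21}^{(i)}\otimes\eta_i^a,\qquad \mathsf h_a=\sum_i E_{22}^{(i)}\otimes\eta_i^a\qquad(a\ge0)
\]
act on $\overline P$, where the superscript indicates the tensor factor. The $\mathsf f_a$ commute with each other, $\mathsf f_0=\mathsf f$, and $[\mathsf h_a,\mathsf f_c]=\mathsf f_{a+c}$.

The highest weight space $\overline P_{p-\rho}$ is spanned by the class $\omega$ of the point $E'=\im\gamma$. Since $\xi\gamma=0$, we have $\omega\in P$. The fundamental class of $\Gamma_b$ corresponds to a class in $H_*(\Bcal)$ of complex dimension
\[
(b-\rho)(p-\rho-b)+\binom b2+\binom{p-b}2=\binom p2-\rho(p-\rho),
\]
which does not depend on $b$. The vector $\mathsf f^{\,p-\rho-b}\omega$ is nonzero and has this same degree, so it is a multiple of the fundamental class. On $\overline P_b$, the $\mathsf h_a$ act as the power sums of the Chern roots of $E'$, and these generate the cohomology ring of $\Gamma_b$. Finally, $\mathsf h_a\omega=0$ for $a>0$. Commuting the $\mathsf h_a$ to the right, we conclude that
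\[
\overline P=\CC[\mathsf f_0,\mathsf f_1,\mathsf f_2,\dots]\,\omega.
\]

On $\Bcal_b$, the form $\xi$ gives a section of $(E_{b-1}/E_b)^*$ with zero locus $\Bcal_{b-1}$. Hence $\eta_b$ carries the image of $H_*(\Bcal_b)$ into the image of $H_*(\Bcal_{b-1})$. For $\phi\in P_b$ we have
\[
(\mathsf f_a\phi)(1^{b-1}2^{p-b+1})=\Big(1-\sum_{i>b}(b,i)\Big)\,\eta_b^a\,\phi(1^b2^{p-b}),
\]
and the transpositions here preserve the image of $H_*(\Bcal_{b-1})$. Therefore $\mathsf f_aP\subseteq P$ for all $a\ge1$. This proves \eqref{e generate}.

Now set $l=p-1-2b$. The spaces $\overline P_b$ and $\overline P_{p-1-b}$ have $\mathfrak{sl}_2$ weights $-l-1$ and $l-1$. Both $\mathsf e^{\,l}\,\overline P_b$ and $\mathsf f\,\overline P_{p-b}$ are equal to the part of $\overline P_{p-1-b}$ lying in irreducible summands of highest weight at least $l+1$. So \eqref{e generate} gives
\[
\overline P_{p-1-b}=P_{p-1-b}+\mathsf e^{\,l}\,\overline P_b.\qedhere
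\]
\end{proof}

\subsection{Raising one bound}

\begin{prop}\label{p Lefschetz}
Let $i\in[r]$ and $i\le j<N$, and set
\[
\bb=(1,\dots,i-1,j,N,\dots,N),\qquad \bb'=(1,\dots,i-1,j+1,N,\dots,N).
\]
Let $Q=M^{\bb'}_\alpha/M^\bb_\alpha$, and let $Q(c)$ be the sum of its weight spaces with $\mu_j-\mu_{j+1}=c$. Then $\mathsf e_j^{\,l}\colon Q(-1-l)\to Q(-1+l)$ is bijective for every $l\ge0$.
\end{prop}

\begin{proof}
Fix the entries of $\mu$ other than $\mu_j$ and $\mu_{j+1}$. Write $p=\mu_j+\mu_{j+1}$, and let $b=\mu_j$ vary. The variety $Z'=Z^{\bb'}_\mu$ does not depend on $b$. It is the preimage of a subvariety $Y\subseteq X^J$, where $J$ consists of the integers strictly between $\mu[j-1]$ and $\mu[j+1]$.

The fiber of $Z'$ over a point of $Y$ is the variety $\Bcal$ for the action of $v$ on
\[
E=L_{\mu[j-1]}/L_{\mu[j+1]}.
\]
On $Y$ we have $L_{\mu[j-1]}\subseteq\Ocal_{k_i}$ and $L_{\mu[j+1]}\subseteq\Ocal_{k_{i+1}}$. So the coefficient of $z^{k_i}$ is a linear form $\xi$ on $E$, and $\xi v=0$ by \eqref{e uv}. An element of $\Lambda\cap\Ocal_{k_i}$ lies in $\Ocal_{k_{i+1}}$ exactly when this coefficient is zero. Hence $Z^\bb_\mu$ meets the fiber in $\Bcal_b$.

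Put $W_b=Z'\setminus Z^\bb_\mu$. By the paving, the $\mu$ weight space of $Q$ is the sign part of $H_*(W_b)$ under $S_\mu$.

By (S1), the group $S_b\times S_{p-b}$ acts on the complex $Rp_{J!}\CC_{W_b}$ on $Y$. Let $\mathcal Q_b$ be its sign summand. The group algebra element in \eqref{e raising}, followed by extension by zero from $W_{b+1}$ to $W_b$ and projection to the sign summand, gives a morphism $\mathcal Q_{b+1}\to\mathcal Q_b$. On each stalk this is the transpose of the map $\mathsf e$ in Lemma~\ref{l fiber}. By that lemma, the composite
\[
\mathcal Q_{p-1-b}\to\mathcal Q_b\qquad(0\le b\le(p-1)/2)
\]
is an isomorphism on stalks, hence an isomorphism.

Now take compactly supported cohomology over $Y$ and dualize. The resulting bijection commutes with the remaining factors of $S_\mu$. On their sign parts it is $\mathsf e_j^{\,p-1-2b}$, by \eqref{e raising}. The only weight not accounted for is $b=p$, and $W_p$ is empty.
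\end{proof}

\begin{proof}[Proof of Theorem~\ref{t BWB}]
Let $Q$ be as in Proposition~\ref{p Lefschetz}, and let $P_j\supset B$ be the $j$-th minimal parabolic subgroup. Restrict $Q$ to the Borel subgroup of the corresponding $\SL_2$. By the proposition, it becomes the tensor product of an $\SL_2$-module with the character of weight $-1$.

The vector bundle associated with $Q^*$ on $P_j/B=\mathbb P^1$ is therefore a sum of copies of the line bundle of degree $-1$. So $R\Ind_B^{P_j}(Q^*)=0$. By transitivity of induction, $R\Ind_B^G(Q^*)=0$.

Raise the last bound from $r$ to $N$, then the previous one from $r-1$ to $N$, and so on. This filters $\Mbar_\alpha/M_\alpha$ by modules $Q$ of the above kind. Hence the restriction map induces an isomorphism
\[
R\Ind_B^G(\Mbar_\alpha^{\,*})\cong R\Ind_B^G(M_\alpha^*).
\]
The left hand side is $\Mbar_\alpha^{\,*}$, concentrated in degree zero, because $\Mbar_\alpha^{\,*}$ is a $G$-module. The extension property follows by Frobenius reciprocity. Its uniqueness assertion shows that $M_\alpha$ generates $\Mbar_\alpha$.
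\end{proof}

\section{The Feigin-Loktev module}\label{s FL}

\subsection{The affine Springer fiber}

In this section $m=n=1$. Then $\Kcal=\CC((z))$ and $\Ocal=\CC[[z]]$, with $u=z^k$ and $v=z^{k+1}$. Also $\delta=\binom k2$.

Let $\Scal$ be the affine Springer fiber of all $v$-stable flags $\Lambda=L_0\supset\dots\supset L_k=u\Lambda$ in which $\Lambda$ has index zero relative to $\Ocal$. Let $\Scal_{\le a}$ be the closed subvariety where $\Lambda\subseteq z^{-a}\Ocal$. Then $\Scal_{\le0}$ is the flag variety of $\Ocal/u\Ocal$. Multiplication by $z^a$ identifies $\Scal_{\le a}\setminus\Scal_{\le a-1}$ with the union, over all compositions $\alpha$ of $k$, of the parts of the varieties $\Xt$ of colength $a$.

Extend each flag periodically by $L_{i+k}=uL_i$. The rotation
\[
\varrho\colon(L_i)_i\mapsto(z^{-1}L_{i+1})_i
\]
is an automorphism of $\Scal$. Together with $S_k$, it generates an action of the extended affine symmetric group on $H_*(\Scal)$. Let $\zeta_1,\dots,\zeta_k$ be the translations lying in $S_k\,\varrho_*\,S_k$. Conjugation by $S_k$ permutes the $\zeta_i$, and it permutes the Chern classes $\eta_i$ in the same way.

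\begin{thm}[{\cite[Theorem A]{CO}}]\label{t CO}
The operators $\eta_i$ and $\zeta_i-1$ define an action of ${\rm DR}_k$ on $H_*(\Scal)$. Applying it to the fundamental class of $\Scal_{\le0}$ gives an isomorphism $\Psi\colon{\rm DR}_k\to H_*(\Scal)$.
\end{thm}

The choice between the $\zeta_i$ and their inverses does not affect this statement, since $y\mapsto(1+y)^{-1}-1$ induces an automorphism of ${\rm DR}_k$. The fundamental class of $\Scal_{\le0}$ spans the sign representation, so $\Psi$ is an isomorphism of $S_k$-modules from ${\rm DR}_k$ to $H_*(\Scal)\otimes\sgn$.

\subsection{The filtration}

\begin{proof}[Proof of Theorem~\ref{t FL}]
The operators $\eta_i$ and the group $S_k$ preserve $H_*(\Scal_{\le a})$. The rotation $\varrho$ maps $\Scal_{\le a}$ into $\Scal_{\le a+1}$. Hence $\Psi$ maps the elements of degree at most $a$ in the second set of variables into $H_*(\Scal_{\le a})$.

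Both spaces have dimension equal to the number of parking functions of area at most $a$. For the first this is \cite{Haiman,CM}, and for the second it is Proposition~\ref{p paving}. So the two filtrations correspond. Moreover, $\Psi$ maps elements of degree $j$ in the first set of variables into $H_{2(\delta-j)}(\Scal)$. We obtain an isomorphism of bigraded $S_k$-modules
\[
{\rm DR}_k\cong\bigoplus_a H_*(\Scal_{\le a}\setminus\Scal_{\le a-1})\otimes\sgn.
\]

The composition $\alpha$ of a lattice $\Lambda\subseteq\Ocal$ is determined by the ranks of the maps $\Lambda\to\Ocal/\Ocal_j$, and these ranks are lower semicontinuous. Order the compositions by the sum of these ranks, breaking ties arbitrarily. Each initial segment of the order then defines a closed union of cells in $\Scal_{\le a}\setminus\Scal_{\le a-1}$, and its homology is $S_k$-stable by (S1).

This filters ${\rm DR}_k$ by bigraded $S_k$-submodules, with subquotients $H_*(\Xt)\otimes\sgn$ for the various $\alpha$. The theorem follows on applying the exact functor $(V^{\otimes k}\otimes-)^{S_k}$.
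\end{proof}

\section{Atom positivity}\label{s atoms}

\subsection{Lowest parts of atoms}

Let $\pi_i$ be the isobaric divided difference operator. The Demazure atoms are determined by $\Acal_\lambda=\xx^\lambda$ for weakly decreasing $\lambda$, and
\[
\Acal_{s_i\lambda}=(\pi_i-1)\Acal_\lambda\qquad\text{when }\lambda_i>\lambda_{i+1}.
\]
The atom $\Acal_\lambda$ is the character of a nonzero quotient of the Demazure module generated by an extremal vector of weight $\lambda$. In particular it has nonnegative coefficients. We call a polynomial \emph{atom positive} if its coefficients in the atom basis lie in $\NN[q^{\pm1},t^{\pm1}]$.

The \emph{$p$-lowest part} of a nonzero polynomial is the sum of its terms of least total degree in $x_1,\dots,x_p$. The analog for key polynomials of the factorization \eqref{e factor} below is used in \cite{Alex}.

\begin{lemma}\label{l lowest}
Let $f$ be atom positive. In the $p$-lowest part of $f$, the coefficient of any monomial in $x_{p+1},\dots,x_N$ is atom positive in $x_1,\dots,x_p$. The same holds with the roles of the two sets of variables exchanged.
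\end{lemma}

\begin{proof}
It is enough to show that the $p$-lowest part of $\Acal_\lambda$ is
\begin{equation}\label{e factor}
\Acal_{(\lambda_1,\dots,\lambda_p)}(x_1,\dots,x_p)\ \Acal_{(\lambda_{p+1},\dots,\lambda_N)}(x_{p+1},\dots,x_N).
\end{equation}
Suppose first that both blocks of $\lambda$ are weakly decreasing. The extremal vector of weight $\lambda$ is then killed by $\mathsf e_i$ for all $i\ne p$, while $\mathsf e_p$ raises the degree in $x_1,\dots,x_p$. So the $p$-lowest part is $\xx^\lambda$. The general case follows by applying operators $\pi_i-1$ with $i\ne p$, since these preserve that degree.
\end{proof}

\subsection{Propagating a negative coefficient}

Define
\[
F_r(x_1,\dots,x_r;t)=\sum_{1\le w_j\le j}t^{\#\{i<j\,:\,w_i<w_j\}}\,x_{w_1}\cdots x_{w_r}.
\]
After reversing the words, this is the polynomial called $G_r$ in \cite{Alex}.

\begin{thm}[{\cite[Corollary 2]{Alex}}]\label{t Alex}
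For $\lambda=(2,2,1,0,2,1,0,2,1,0,2,1,0,0)$, the coefficient of $t^{81}\Acal_\lambda$ in $F_{14}$ is $-1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t atoms}]
The $1$-lowest part of $F_{r+1}$ is $t^rx_1F_r(x_2,\dots,x_{r+1};t)$. By Lemma~\ref{l lowest} and Theorem~\ref{t Alex}, $F_r$ is therefore not atom positive for any $r\ge14$.

On every path in $\DD^\alpha$, the touch steps $f^{(1)},\dots,f^{(r)}$ are the north steps of lowest level, in that order. Each attacks all the later ones, and each is at the bottom of its vertical run. So if all other steps have labels greater than $r$, the attacking pairs consisting of a touch step and another step contribute an amount that depends only on the path.

The $r$-lowest part of $\Dcol_\alpha$ comes from exactly such labelings, and these exist because $N\ge d$. Extract the coefficient of the highest power of $q$. This selects the single path
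\[
\mathsf N^{n\alpha_1}\mathsf E^{m\alpha_1}\cdots\,\mathsf N^{n\alpha_r}\mathsf E^{m\alpha_r}.
\]
Then extract the coefficient of $\prod_j x_{r+1}x_{r+2}\cdots x_{r+n\alpha_j-1}$. This forces the labels above each touch step to be $r+1,r+2,\dots$. What remains is a power of $t$ times $F_r$. By Lemma~\ref{l lowest}, $\Dcol_\alpha$ is not atom positive.

Now let $m>n$. The $r$-lowest part of $\Drow_\alpha$ comes from the paths in which every touch step is followed by an east step, again with all other labels greater than $r$. Among these paths there is a unique one of largest area, namely the concatenation of the paths
\[
\mathsf N\,\mathsf E\,\mathsf N^{n\alpha_j-1}\mathsf E^{m\alpha_j-1},\qquad j=1,\dots,r.
\]
Extract the coefficient of its power of $q$, and then that of $x_{r+1}^{d-r}$. What remains is a power of $t$ times $F_r(x_1,\dots,x_r;t^{-1})$. So $\Drow_\alpha$ is not atom positive.
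\end{proof}

\begin{remark}
Stable atom positivity implies atom positivity in a large finite number of variables \cite[\S8.5]{BHMPS}. By \eqref{e shuffle}, part (iii) of \cite[Conjecture 8.5.3]{BHMPS} therefore fails for every $\alpha$ with at least $14$ parts, and so does part (iv) when $m>n$.
\end{remark}

\end{document}
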